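# Sharp Constants in Generalized Group Testing

Claude

*Autonomous unpublished manuscript*

## Abstract

In generalized group testing, $d$ out of $n$ items are defective, and a pool holding $z$ defectives tests positive with probability $f(z)$. For monotone $f$, Cheng, Jaggi and Zhou gave upper and lower bounds on the number of non-adaptive tests. These agree up to a large constant when $f$ is noisy, and up to a factor $d^{1+o(1)}$ in general. We study the leading constant. Let $C$ be the largest mutual information between a Bernoulli pool and its outcome.

First, we show that $(1+o(1))\,d(\sqrt{\ln n}+\sqrt{\ln d})^2/C$ tests suffice for every $d$ and every $f$, monotone or not. For $d=n^\theta$ this exceeds the Fano bound $d\ln(n/d)/C$ by the factor $(1+\sqrt\theta)/(1-\sqrt\theta)$.

Second, we prove a converse that is stronger than Fano's inequality and applies to every non-adaptive design. It shows that this factor cannot be reduced for any $\theta$.

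Third, we determine the exact threshold over all designs for every noisy monotone $f$ that has no jump of constant size within bounded distance of $0$ or $d$. The threshold is the value of an explicit linear program.

## I. Introduction

Group testing [1] identifies a few defective items in a large population by testing pools of items. Cheng, Jaggi and Zhou [2] considered a model in which the probability of a positive outcome is a monotone function $f$ of the number of defectives in the pool. The function may depend on $d$, so the model covers dilution, thresholds and gaps. Their main theorem gives a scheme with error probability $\varepsilon$ and at most $376017\,H(f)\,d\log_2(2n/\varepsilon)+1$ tests, where $H(f)$ is a sensitivity parameter. For $d=n^\theta$, they showed this to be within a constant factor of optimal for noisy $f$, and within a factor $O(d^{1+o(1)})$ in general.

Leading constants are known in more special settings. The case of fixed $d$ goes back to Malyutov [3]; see [4, Sec. 4.6]. For growing $d$, Atia and Saligrama [5] and Scarlett and Cevher [6] gave general random-coding bounds, and [7] gives Fano-type converses for arbitrary matrices. The optimal constant for classical noiseless testing was found in [8]. For classical noisy testing [9], [10] and for a constant threshold [11], [12], sharp results concern particular classes of designs. Tran, McMorrow and Scarlett [13] attain the counting bound when each test may select its own unbounded threshold.

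### A. Our contributions

- We prove an upper bound for every test function, with the best possible universal constant (Theorem 1). For $d=n^\theta$, it reduces the gap of [2] from $O(d^{1+o(1)})$ to $(1+\sqrt\theta)/(1-\sqrt\theta)$. For $d=n^{o(1)}$, it gives the exact threshold for every $f$.
- We prove a converse for arbitrary designs, valid for noisy functions with vanishing increments (Theorem 2).
- We obtain the exact threshold for every $\theta<1$ and a large class of test functions (Theorem 3). The class includes smooth noisy response curves and growing thresholds.

Our results are asymptotic, and our general decoder is maximum likelihood, whereas the decoder of [2] is efficient. For functions outside Theorem 3, such as a constant threshold, we locate the answer only within the factor above.

Sections II–V give the model, scheme, results and intuition. Sections VI–VIII prove the theorems, with the technical lemmas proved in the appendices.

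## II. Problem Formulation

The defective set $\mathcal D$ is uniform among the $d$-subsets of $\{1,\dots,n\}$, where $1\le d<n$. A non-adaptive design consists of $T$ pools. Given $\mathcal D$, the outcomes are independent, and a pool with $z$ defectives is positive with probability $f(z)$. The function $f:\{0,\dots,d\}\to[0,1]$ is non-constant. Both $d$ and $f$ are known and may depend on $n\to\infty$. An error occurs when the decoder's output differs from $\mathcal D$.

A sequence $T_n$ is *achievable* if, for every fixed $\eta>0$, the error probability can be made to vanish with at most $(1+\eta)T_n$ tests. It is *necessary* if vanishing error requires $(1-o(1))T_n$ tests. It is the *threshold* if it is both. Each property may be proved by passing to subsequences.

We call $f$:

- *noisy* if $\alpha\le f\le1-\alpha$ for a constant $\alpha>0$;
- *gradual* if $\max_z|f(z+1)-f(z)|\to0$;
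- *steep* if it is nondecreasing and there are integers $L<U$ with $f(U)-f(L)=\Omega(1)$ and $U-L=o\big(\sqrt{\min\{L,d-U\}}\big)$.

We write $\mathrm{kl}$ for binary relative entropy. The letter $K$ denotes a constant that may change between occurrences, with subscripts showing its dependence on parameters.

## III. Test Design and Decoding

**Test design:** Each item joins test $t$ independently with probability $q_t$. The densities $q_t$ are specified in the proofs.

**Decoding rule:** Output a $d$-set of maximum likelihood.

**Parameters:** Let $X_1,\dots,X_d$ be independent Bernoulli$(q)$ variables with sum $Z$, and let $Y$ be Bernoulli$(f(Z))$. Define
$$I_\ell(q)=I(X_1,\dots,X_\ell;Y\mid X_{\ell+1},\dots,X_d),\qquad C=\max_q I_d(q),$$
$$\Lambda_\ell=\Big(\sqrt{\ln(n/\ell)}+\sqrt{\ln(d/\ell)}\Big)^2 .$$
With $\tau$ ranging over nonnegative measures on $[0,1]$, put
$$T_f=\min\Big\{\tau([0,1]):\ \int I_\ell\,d\tau\ge\ell\Lambda_\ell\ \text{ for }1\le\ell\le d\Big\}.$$
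Since $I_\ell$ is concave in $\ell$ (Section VI-A),
$$d\ln(n/d)/C\le T_f\le d\Lambda_1/C .$$

## IV. Main Results

### A. Achievability/Upper bound

**Theorem 1.** For every sequence $(d,f)$, the following number of tests is achievable:
$$\frac{d\,(\sqrt{\ln n}+\sqrt{\ln d})^2}{C}.$$

### B. Converse/Lower bound

By averaging, it suffices to consider deterministic designs.

**Theorem 2.** Consider any sequence of designs with vanishing error probability, and let pool $t$ have size $q_tn$.

a) If $d=o(n)$, then $T\ge(1-o(1))\,d\ln(n/d)/C$.

b) If $d\le n^\theta$ for a fixed $\theta<1$, and $f$ is noisy and gradual, then uniformly in $1\le\ell\le d$,
$$\sum_t I_\ell(q_t)\ge(1-o(1))\,\ell\Lambda_\ell .$$

Part a) is the usual Fano bound [3], [7], which we prove in a form that allows $C$ to be arbitrarily small. In part b), Fano's inequality would give only $\ln(n/\ell)$ in place of $\Lambda_\ell$.

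### C. Comparison between upper and lower bounds

**Theorem 3.** Let $d\le n^\theta$ for a fixed $\theta<1$. The threshold is $T_f$ in each of the following cases.

a) $f$ is noisy and gradual. It need not be monotone.

b) $f$ is steep. It need not be noisy, and here $T_f\sim d\ln(n/d)/C$.

c) $d\to\infty$, $f$ is noisy and nondecreasing, and for every fixed $z$ both $f(z+1)-f(z)$ and $f(d-z)-f(d-z-1)$ tend to $0$.

**Corollary 1.** Let $d=n^{\theta+o(1)}$ with $0<\theta<1$.

a) Let $f(z)=F(z/d)$, where $F:[0,1]\to(0,1)$ is fixed, non-constant and continuously differentiable. The threshold is
$$\frac{d\Lambda_1}{C}\sim\frac{2d^2(\sqrt{\ln n}+\sqrt{\ln d})^2}{\max_qJ_F(q)},\qquad J_F(q)=\frac{q(1-q)F'(q)^2}{F(q)(1-F(q))}.$$

b) Let $f(z)=\alpha$ for $z\le L$ and $f(z)=1-\alpha$ for $z>L$, where $0\le\alpha<1/2$ is fixed and $\min\{L,d-L\}\to\infty$. The threshold is $d\ln(n/d)/C$, and $C\to\mathrm{kl}(\alpha\|1/2)$.

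Thus, for every $\theta$, monotone functions attain both Theorem 1 and Theorem 2a).

## V. Intuition and Proof Sketches

**A. Achievability.** Sets far from $\mathcal D$ are excluded as soon as the tests carry $d\ln(n/d)$ nats. A nearby set can win through two simultaneous large deviations: a defective that looks unusually weak, and a non-defective that looks unusually strong. With Gaussian tails, this produces $\Lambda_1$, an expression that also appears in item-by-item thresholding, for example in [12].

To show that no test function does worse, we bound the global quantity $C$ by a local Rényi divergence. This is a logarithmic Sobolev inequality. For Poisson measures, Wu's inequality [14] controls the local relative entropy, which is not enough here. We obtain the Rényi version with the same constant by slightly increasing the intensity.

**B. Converse.** For an arbitrary design, the large deviations may be strongly correlated, so a first moment does not prove failure. We use the first moment only to find a subgraph of the hypercube with large minimum degree, whose vertices are all plausible given the outcomes.

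A random walk of $2k$ steps in this subgraph has entropy of order $k\ln n$. By reversibility, it moves the vector of test probabilities only $O(\sqrt{k\ln n})$ in Euclidean distance; this is Ball's Markov type inequality [16]. Concentration of measure then shows that typical outcomes also admit many competing sets.

## VI. Proof of Theorem 1

### A. Preliminaries

Write $B_j$ for a Binomial$(j,q)$ variable, and $\sum_g$ for the sum over $g\in\{f,1-f\}$. For $s\in[1/2,1]$, let
$$\Psi_s(r)=\int_1^r(r-u)u^{s-2}\,du,\qquad D_s(x\|y)=y\Psi_s(x/y).$$
Thus $D_1(x\|y)=x\ln(x/y)-x+y$, and for $s<1$,
$$D_s(x\|y)=\frac{sx+(1-s)y-x^sy^{1-s}}{s(1-s)}.$$
The refined Young inequalities [19] give
$$(1-s)D_s(x\|y)\le(\sqrt x-\sqrt y)^2\le D_s(x\|y).\tag{1}$$
We also have
$$D_1(x\|y)\le\big(1+(1-s)\ln_+(x/y)\big)D_s(x\|y).\tag{2}$$
Indeed, $\Psi_1\le\Psi_s$ on $[0,1]$, while for $r>1$,
$$\Psi_s(r)=\int_0^{\ln r}(r-e^u)e^{-(1-s)u}\,du.\tag{3}$$
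Both factors decrease, so Chebyshev's integral inequality gives $\Psi_s/\Psi_1\ge(1-e^{-b})/b\ge1/(1+b)$, where $b=(1-s)\ln r$.

For a nonnegative random variable $G$, define
$$\mathrm{Ent}_sG=\min_{m\ge0}\mathbb E D_s(G\|m).$$
The minimizer is $m=(\mathbb EG^s)^{1/s}$. The value is $(\mathbb EG-m)/(1-s)$ for $s<1$, and is the usual entropy functional for $s=1$. We use three properties.

- $\mathrm{Ent}_s$ is convex and homogeneous in $G$, hence subadditive.
- It is also convex as a function of $G^s$ [18].
- *Domination:* if one law is at most $\kappa$ times another, its $\mathrm{Ent}_s$ is at most $\kappa$ times the other's. This is immediate from the definition.

Put
$$g_j(a)=\big(\mathbb Eg(a+B_j)^s\big)^{1/s},\qquad \mathcal E_sg(a)=\mathrm{Ent}_s\,g(a+B_1),$$
$$I_{s,\ell}(q)=\sum_g\sum_a\Pr(B_{d-\ell}=a)\,\mathrm{Ent}_s\,g(a+B_\ell).$$
Then $I_{1,\ell}=I_\ell$. Telescoping gives
$$\mathrm{Ent}_s\,g(a+B_\ell)=\sum_{j=0}^{\ell-1}\mathbb E\,\mathcal E_sg_j(a+B_{\ell-1-j}),$$
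and convexity in $G^s$ shows that the summands decrease with $j$. Hence $I_{s,\ell}$ is nondecreasing and concave in $\ell$, and
$$\ell\,\mathcal E_sg_{\ell-1}(a)\le\mathrm{Ent}_s\,g(a+B_\ell).\tag{4}$$

We need two facts about binomials. First,
$$(j+1)\max_b\Pr(B_j=b)\ \text{ is nondecreasing in }j.\tag{5}$$
To see this, note that the ratios of $\Pr(B_j=b)$ and $\Pr(B_j=b+1)$ to $\Pr(B_{j-1}=b)$ are $j(1-q)/(j-b)$ and $jq/(b+1)$. One of them is at least $j/(j+1)$.

Second, at density $(z+1)/(d+1)$, both $z$ and $z+1$ are modes of $B_d$. Each has probability at least $1/(d+1)$, so (1) gives
$$\sum_g\big(\sqrt{g(z+1)}-\sqrt{g(z)}\big)^2\le2(d+1)C.\tag{6}$$

### B. Four lemmas

A $d$-set $S$ is a *competitor at distance $\ell$* if $|\mathcal D\setminus S|=\ell$ and its likelihood is at least that of $\mathcal D$. In the next two lemmas, $\delta,\eta>0$ are fixed.

**Lemma 1.** Let $\Sigma=\sum_tI_d(q_t)$. Suppose that $\Sigma\ge(1+\eta)d\ln(n/d)$, $\Sigma/d\to\infty$ and $TC=O(\Sigma)$. With probability $1-o(1)$, there is no competitor at distance $\ell\ge\delta d$.

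The proof is in Appendix A. The next lemma is Gallager's bound, as used in [5].

**Lemma 2.** Let $d\to\infty$. Suppose that every $1\le\ell\le\delta d$ admits an $s\in[1/2,1)$ with
$$\sum_tI_{s,\ell}(q_t)\ge(1+\eta)\,\ell\Big[\frac{\ln(ed/\ell)}{1-s}+\frac{\ln(en/\ell)}s\Big].\tag{7}$$
With probability $1-o(1)$, there is no competitor at these distances.

*Proof.* Fix $S\cap\mathcal D$, and condition on the outcomes and the columns of $\mathcal D$. Apply Markov's inequality to the $s$-th power of the likelihood ratio, and take a union bound over $S\setminus\mathcal D$. The bound remains valid when raised to the power $(1-s)/s\le1$.

After averaging, test $t$ contributes the factor $\sum_g\mathbb Eg_\ell(B_{d-\ell})=1-(1-s)I_{s,\ell}(q_t)$. A competitor at distance $\ell$ therefore exists with probability at most
$$\binom d\ell\binom n\ell^{(1-s)/s}e^{-(1-s)\sum_tI_{s,\ell}(q_t)}\le\Big(\frac{\ell}{ed}\Big)^{\eta\ell}.$$
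The sum over $\ell$ vanishes by dominated convergence. ∎

The remaining two lemmas are proved in Appendices B and C. Write $N_\lambda$ for a Poisson variable of mean $\lambda$.

**Lemma 3.** For $\lambda>0$ and $s\in[1/2,1)$, there is $\lambda'\in[\lambda,\lambda+\frac49(1-s)]$ such that every bounded $g\ge0$ satisfies
$$\mathrm{Ent}_1\,g(N_\lambda)\le\lambda'\,\mathbb ED_s\big(g(N_{\lambda'}+1)\,\|\,g(N_{\lambda'})\big).$$

**Lemma 4.** For $0<\eta\le1/24$, there are $\kappa,\lambda_0$ with the following property. Let $q\le1/2$ and $Nq\ge\lambda_0$. Write $\langle x\rangle=x_+$ if $q\le\eta$, and $\langle x\rangle=|x|$ otherwise. For all $g\ge0$ and $s\in[1/2,1)$,
$$\mathrm{Ent}_1\,g(B_{N+1})\le(N+1)\,\mathbb E\Big[\big(1+K\eta+\eta e^{\kappa\langle B_N/(Nq)-1\rangle}\big)\mathcal E_sg(B_N)\Big],$$
where $K$ is absolute.

### C. Choice of the design

Let $q$ attain $C$. Complementing all pools replaces $f(z)$ by $f(d-z)$, so we may assume $q\le1/2$. If $d$ is bounded, Lemma 1 alone proves the theorem. Otherwise, pass to a subsequence with $d\to\infty$ and $\ln d/\ln n\to\theta\in[0,1]$.

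Fix a small $\eta>0$ and a constant $s_0\in[1/2,1)$ with
$$\beta:=\frac\theta{1-s_0}+\frac1{s_0}\le(1+\eta)(1+\sqrt\theta)^2 .$$
For $\theta>0$, one can take $s_0=1/(1+\sqrt\theta)$. At $s=s_0$, the bracket in (7) is at most $(\beta+o(1))\ln n$. We show that $(1+O(\eta))\beta d\ln n/C$ tests suffice.

**Case i): $dq$ is bounded.** Take $s=s_0$ and $\lambda=dq/(1-q)$, and extend $g$ by $g(z)=g(d)$ for $z>d$. We have $\Pr(B_d=z)\le e^{\lambda q}\Pr(N_\lambda=z)$. Domination and Lemma 3 give
$$C\le(1+o(1))\,\lambda'\sum_{z\le d^{1/3}}\Pr(N_{\lambda'}=z)\sum_gD_s(g(z+1)\|g(z)).\tag{8}$$
The omitted terms total $o(C)$, by (1), (6) and the Poisson tail bound.

Next, if $G$ equals $y$ with probability $b$ and $x$ otherwise, then
$$\mathrm{Ent}_sG\ge(b-b^{1/s})D_s(y\|x).\tag{9}$$
To prove this, let $u_t=(1-t)x^s+ty^s$, and let $R(t)$ be the remainder in the first-order expansion of $u_t^{1/s}$ at $t=0$. Then $(1-s)\mathrm{Ent}_sG=bR(1)-R(b)$ and $R(1)=(1-s)D_s(y\|x)$. Since $u_{bt}\ge bu_t$, we have $R''(bt)\le b^{1/s-2}R''(t)$. Integrating twice gives $R(b)\le b^{1/s}R(1)$.

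Use $\lceil(1+3\eta)\beta d\ln n/C\rceil$ tests of density $p=\lambda'/((1-\delta)d)$, where $\delta$ is a small constant. Let $\ell\le\delta d$. On $z\le d^{1/3}$, the Binomial$(d-\ell,p)$ law is at least $1-O(\delta)-o(1)$ times the law of $N_{\lambda'}$. Also, the Binomial$(\ell,p)$ law is at least $1-\ell p$ times the Bernoulli$(\ell p)$ law. For small $\delta$, domination, (8) and (9) now yield
$$I_{s,\ell}(p)\ge(1-\eta)\ell C/d .$$
This gives (7).

Since $p\ge q$, domination also gives, for small $\delta$,
$$I_d(p)\ge\Big(\frac{1-p}{1-q}\Big)^dC\ge e^{-(1-s)/2}C.$$
As $\beta\ge1/s\ge e^{1-s}$, Lemma 1 applies too.

**Case ii): $dq\to\infty$.** Take $\kappa$ from Lemma 4 and put $\gamma=2\kappa/(dq)$. Obtain $q_\pm$ by multiplying the odds of $q$ by $e^{\pm\gamma}$. Use $T_0=\lceil(1+K\eta)\beta d\ln n/C\rceil$ tests of density $q$, with $K$ sufficiently large. Add $\lceil3\eta T_0\rceil$ tests of each density $q_\pm$. Lemma 1 applies for every fixed $\delta$, so it remains to check (7).

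Let $\ell\le\delta d\le d/2$ and $s\in[1/2,1)$. Take independent $A=B_{d-\ell+1}$ and $B=B_{\ell-1}$, with joint law $\pi$. Write $\tilde g=g_{\ell-1}$ and
$$\varphi(a)=\mathbb Eg(a+B)-\tilde g(a)=(1-s)\mathbb ED_s(g(a+B)\|\tilde g(a))\ge0 .$$
The chain rule and subadditivity give
$$\mathrm{Ent}_1g(A+B)\le\mathrm{Ent}_1\tilde g(A)+\mathrm{Ent}_1\varphi(A)+\mathbb ED_1(g(A+B)\|\tilde g(A)).$$
We have $\varphi(a)\le\mathbb E\varphi(A)/\Pr(A=a)$ and $g(a+b)\le\tilde g(a)/\Pr(B=b)^2$. By (2), the last two terms total at most
$$\mathbb E\Big[\Big(1+2(1-s)\ln\frac1{\pi(A,B)}\Big)D_s(g(A+B)\|\tilde g(A))\Big].$$

Since $\tilde g$ lies between the extreme values of $g$, (1) and (6) give $\sum_g(1-s)D_s\le Kd^3C$ pointwise. Pairs with $\pi(a,b)<d^{-10}$ therefore contribute $o(C)$ to the logarithmic term. Hence
$$(1-o(1))C\le\sum_g\mathrm{Ent}_1\tilde g(A)+\big(1+20(1-s)\ln d\big)I_{s,\ell}(q).\tag{10}$$

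Apply Lemma 4 to $\tilde g$ with $N=d-\ell$, followed by (4). The exponential weight is at most $1+e^{\gamma(B_N-Nq)}$ if $q\le\eta$, and at most $\sum_\pm e^{\pm\gamma(B_N-Nq)}$ otherwise.

For $j\le d$, the likelihood ratio of Binomial$(j,q_\pm)$ to Binomial$(j,q)$ at $b$ is $e^{\pm\gamma(b-jq)-o(1)}$, because $dq\gamma^2\to0$. For $j=\ell$, this ratio is at least $e^{-2\kappa\delta/\eta-o(1)}$ for the plus sign, and also for the minus sign when $q>\eta$. Choose $\delta$ so small that this exceeds $1/2$. By domination, each exponentially weighted sum that occurs is then at most $3I_{s,\ell}(q_\pm)$.

Put $m=d/\ell$ and $I^*=I_{s,\ell}(q)+3\eta I_{s,\ell}(q_+)+3\eta I_{s,\ell}(q_-)$. Uniformly in $s$ and $\ell$, (10) becomes
$$(1-o(1))C\le\big[(1+O(\eta))m+1+20(1-s)\ln d\big]I^* .$$
If $m\ge\ln^2n$, take $s=s_0$. If $1/\delta\le m<\ln^2n$, take $1-s=m^{1/4}/\ln n$. With the latter choice and small $\delta$, the bracket in (7) is at most
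$$\big(1+m^{-1/4}\ln(em)+o(1)\big)\ln n\le(1+\eta)\beta\ln n .$$
In both ranges, $I^*\ge(1-O(\eta))C/m$ once $\delta$ is small. Since $\sum_tI_{s,\ell}(q_t)\ge T_0I^*$, (7) holds. ∎

## VII. Proof of Theorem 2

### A. The Fano bound

Consider a pool of size $qn$. The hypergeometric probability that it holds $z$ defectives is
$$\Pr(B_d=z)\,\frac{\Pr(B_{n-d}=qn-z)}{\Pr(B_n=qn)}\le\frac{n+1}{n-d+1}\Pr(B_d=z),\tag{11}$$
by (5), since $qn$ is the mode of $B_n$. By exchangeability, the same bound holds for the membership pattern of the randomly ordered defectives.

Reveal a random $(d-\ell)$-subset $A$ of $\mathcal D$, and let $A_t$ count its members in pool $t$. Bound $I(\mathcal D;Y_t\mid A)$ using the reference probability $\mathbb E[f(A_t+B_\ell)\mid A_t]$ at density $q_t$. By (11), it is at most $(1+o(1))I_\ell(q_t)$. Fano's inequality gives
$$\sum_tI_\ell(q_t)\ge(1-o(1))\ln\binom{n-d+\ell}\ell\ge(1-o(1))\,\ell\ln(n/\ell).\tag{12}$$
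Taking $\ell=d$ proves part a).

### B. Smoothing the model

Suppose part b) fails. Along a subsequence, for some fixed $\eta>0$ and some $\ell=\ell_n$,
$$\sum_tI_\ell(q_t)\le(1-3\eta)\ell\Lambda_\ell .$$
By (12), we may assume $d/\ell\ge n^c$ for a constant $c>0$. Implicit constants in the rest of this section depend only on $\alpha$ and $\eta$.

Define $\bar f_t(z)$ as follows. Start from a vector in $\{0,1\}^d$ of weight $z$, and resample $\ell$ uniformly chosen coordinates from Bernoulli$(q_t)$. Then $\bar f_t(z)$ is the expected value of $f$ at the new weight. These functions are noisy and gradual, uniformly in $t$.

For a $d$-set $S$, let $p_S$ and $\bar p_S$ be the vectors of test probabilities under $f$ and $(\bar f_t)$. Let $P_S$ and $\bar P_S$ be the corresponding outcome laws. For a $(d-1)$-set $R$ with $R_t$ members in pool $t$, let $Q_R$ be the product law with probabilities
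$$(1-q_t)\bar f_t(R_t)+q_t\bar f_t(R_t+1).$$

Under Bernoulli$(q_t)$ inputs, convexity of relative entropy gives $\mathbb E\,\mathrm{kl}(f(Z)\|\bar f_t(Z))\le I_\ell(q_t)$. It also shows that $I_1(q_t)$, computed for $\bar f_t$, is at most $I_{\ell+1}(q_t)-I_\ell(q_t)\le I_\ell(q_t)/\ell$. By (11) and Pinsker's inequality, a uniform pair $R\subset S$ therefore satisfies
$$\mathbb E\|p_S-\bar p_S\|^2=O(\ell\ln n),\qquad\mathbb ED(\bar P_S\|Q_R)\le(1-2\eta)\Lambda_\ell .\tag{13}$$

Call $S$ *good* if $\|p_S-\bar p_S\|^2\le K_\eta\ell\ln n$ and, under $P_S$, the posterior probability of $S$ is at least $1/2$ with probability at least $1/2$. The posterior of the true set is below $1/2$ with probability at most twice the error probability. Thus, for large $K_\eta$, at least a fraction $1-\eta/2$ of all sets are good.

Call a pair $R\subset S$ *light* if $S$ is good and $D(\bar P_S\|Q_R)\le(1-\eta)\Lambda_\ell$. By (13) and Markov's inequality, at least a fraction $\eta/2$ of all pairs are light.

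### C. A subgraph of large minimum degree

Fix a light pair, and put $u=\sqrt{\ln(d/\ell)/\Lambda_\ell}$. Let $\tilde P$ be the product law whose probabilities lie a fraction $u$ of the way from those of $\bar P_S$ to those of $Q_R$. These probabilities are bounded away from $0$ and $1$ and differ by $o(1)$. Taylor expansion gives
$$D(\tilde P\|\bar P_S)\le(1-\eta+o(1))\ln(d/\ell),\qquad D(\tilde P\|Q_R)\le(1-\eta+o(1))\ln(n/\ell).$$
Both log-likelihood ratios have variance $O(\ln n)$ under $\tilde P$. By Chebyshev's inequality,
$$\sum_y\min\{d\bar P_S(y),\,(n-d+1)Q_R(y)\}\ge\ell(d/\ell)^\eta n^{-o(1)} .$$

Write $P(S,y)=P_S(y)/\binom nd$, $\bar P(S,y)=\bar P_S(y)/\binom nd$ and $Q(R,y)=Q_R(y)/\binom n{d-1}$. Put $\Delta=\ell n^{c\eta/2}$. For large $n$,
$$\sum_{\text{light }R\subset S}\ \sum_y\min\{\bar P(S,y),Q(R,y)\}\ge4\Delta .\tag{14}$$

For each outcome $y$ and level $h>0$, form a bipartite graph. Its vertices are the sets $S$ with $\bar P(S,y)\ge h$ and the sets $R$ with $Q(R,y)\ge h$. Its edges are the light pairs among them. Summed over $y$ and integrated over $h$, the number of vertices is $2$, and the number of edges is at least $4\Delta$ by (14).

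Repeatedly delete vertices of degree less than $\Delta$. The remaining graphs have minimum degree at least $\Delta$, and their total edge mass is at least $2\Delta\ge1$.

### D. A random walk

Sample $(y,h,\text{edge})$ proportionally to the remaining edge mass. From the edge's $d$-set $S$, run simple random walk for $2k$ steps, ending at $S'$. Here $k=M\ell$, where $M$ is a large fixed integer. The law of $(S,S',y)$ has four properties.

1. It is symmetric in $S$ and $S'$, by stationarity and reversibility.

2. Its $(S,y)$-marginal is at most $d\bar P$, because $S$ has degree at most $d$.

3. Every conditional probability of $S'$ given $(S,y)$ is at most $(8k/\Delta)^k$. Indeed, a walk ending at a prescribed set stays within Hamming distance $2k$ of it and moves towards it at least $k$ times. Each such move has probability at most $2k/\Delta$, and there are at most $4^k$ choices of $k$ times.

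4. $\mathbb E\|p_S-p_{S'}\|^2=O(k\ln n)$. Two steps along light edges move $\bar p_S$ a squared distance $O(\ln n)$, by Pinsker's inequality. The eigenvalues $x$ of the two-step chain satisfy $1-x^k\le k(1-x)$. Expanding each coordinate in eigenfunctions gives $\mathbb E\|\bar p_S-\bar p_{S'}\|^2=O(k\ln n)$. Both sets are good, so the bound passes to $p_S$.

Choose $\rho^2=O(k\ln n)$ so that $\|p_S-p_{S'}\|\le\rho$ has probability at least $1/2$, and let $\nu$ be the law conditioned on this event. It is still symmetric, and its $(S,y)$-marginal is at most $2d\bar P$. By property 3 and Jensen's inequality,
$$H_\nu(S'\mid S,y)\ge k\ln\frac{\Delta}{8k}-\ln2\ge\frac{c\eta}3k\ln n .$$

Define
$$\Xi_S(y)=\ln\sum_{S':\,\|p_S-p_{S'}\|\le\rho}\frac{P_{S'}(y)}{P_S(y)} .$$
Symmetry gives $\mathbb E_\nu\ln(P_{S'}(y)/P_S(y))=0$. The Gibbs variational inequality therefore yields
$$\mathbb E_\nu\Xi_S(y)\ge\frac{c\eta}3k\ln n .\tag{15}$$

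As a function on $[0,1]^T$, $\Xi_S$ is convex and $O(\rho)$-Lipschitz. For good $S$, it has a median of at most $\ln2$ under $P_S$. Talagrand's inequality [17] states that a convex $1$-Lipschitz function of independent $[0,1]$-valued variables exceeds its median by $x$ with probability at most $2e^{-x^2/4}$. Combining it with the entropy variational inequality gives
$$\mathbb E_\nu(\Xi_S(y)-\ln2)_+^2\le O(\rho^2)\big(1+D(\nu_{S,y}\|P)\big).$$
Finally, $\nu_{S,y}\le2d\bar P$ and Jensen's inequality give
$$D(\nu_{S,y}\|P)\le2\ln(2d)+\max_{S\text{ good}}\ln\sum_y\frac{\bar P_S(y)^2}{P_S(y)}=O(\ell\ln n).$$
Hence $\mathbb E_\nu\Xi_S(y)=O(\sqrt{k\ell}\,\ln n)$. This contradicts (15) when $M$ is large. ∎

## VIII. Proof of Theorem 3

**Part a).** Theorem 2b) shows that $T_f$ is necessary. For bounded $d$, achievability follows from Theorem 1, so let $d\to\infty$.

By Carathéodory's theorem, some optimal $\tau$ has at most $d+1$ atoms. Multiply it by $1+6\eta$ and round the masses up, which costs $o(T_f)$ tests. Lemma 1 applies to the resulting design.

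Let $k$ be a large constant, and let $\ell\le d/k$. For $x,x',m\in[\alpha,1]$, Taylor's theorem and (1) give
$$D_1(x\|m)\le(1+\eta)D_1(x'\|m)+K_{\alpha,\eta}D_s(x\|x').$$
Condition on the last $d-k\ell$ inputs. Apply this inequality with $x=g(Z)$, with $x'=g_{\ell-1}(X_\ell+\dots+X_d)$, and with $m$ the conditional mean of $x'$. Tensorization of entropy gives
$$I_{k\ell}(q)\le(1+\eta)k\ell\sum_g\mathbb E\,\mathcal E_1g_{\ell-1}(B_{d-\ell})+K_{\alpha,\eta}I_{s,\ell}(q).$$

Since $f$ is noisy and gradual, $g_{\ell-1}(a+1)/g_{\ell-1}(a)\to1$ uniformly. By (2), we may replace $\mathcal E_1$ by $(1+o(1))\mathcal E_s$. For large $k$, (4) now gives $I_{k\ell}(q)\le(1+3\eta)kI_{s,\ell}(q)$, uniformly in $q$ and $s$. Hence
$$\sum_tI_{s,\ell}(q_t)\ge\frac{1+6\eta}{1+3\eta}\,\ell\Lambda_{k\ell}.$$
The minimum over $s\in[1/2,1)$ of the bracket in (7) is
$$\Big(\sqrt{\ln(en/\ell)}+\sqrt{\ln(ed/\ell)}\Big)^2=(1+o(1))\Lambda_{k\ell}.$$
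Lemma 2 therefore applies with $\delta=1/k$.

**Part b).** Take $q=L/d$ and $\ell_0=\lceil\delta d\rceil$. Obtain $Z'$ from $Z$ by resampling $\ell_0$ inputs. Then
$$I_{1/2,\ell_0}(q)=\sum_g\mathbb E\big(\sqrt{g(Z)}-\sqrt{g(Z')}\big)^2\ge\tfrac14\big(f(U)-f(L)\big)^2\Pr(Z\le L,\ Z'\ge U).$$
By steepness and the central limit theorem, the last probability tends to $\arccos(1-\delta)/(2\pi)>\sqrt\delta/5$. Concavity gives $I_{1/2,\ell}(q)\ge c\ell/(d\sqrt\delta)$ for $\ell\le\delta d$, where $c>0$ does not depend on $\delta$.

Use $\lceil(1+\eta)d\ln(n/d)/C\rceil$ tests at a density attaining $C$, and $\lceil10\sqrt\delta\,d\ln n/c\rceil$ tests at density $q$. Lemmas 1 and 2 apply. Since $C\le\ln2$, the second group is an $O(\sqrt\delta)$ fraction of the first. Thus $d\ln(n/d)/C$ is achievable, and it is necessary by Theorem 2a).

This design is also feasible in the definition of $T_f$. For $\ell\le\delta d$, use $I_\ell\ge I_{1/2,\ell}/2$. For larger $\ell$, use concavity and $\Lambda_\ell\sim\ln(n/d)$. Hence $T_f\sim d\ln(n/d)/C$.

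**Part c).** Along a subsequence, either $f$ is gradual, or it has an increment bounded away from zero at a point $z$ with $\min\{z,d-z\}\to\infty$. In the second case it is steep. Apply part a) or b). ∎

## Appendix A: Proof of Lemma 1

We use information densities, as in [6]. The additional step is to bound their fluctuations in terms of $C$, uniformly in $f$.

**1) A tail estimate.** Fix $q\in(0,1)$, and let $\pi$ be the law of $Z$. Put
$$\bar g=\mathbb Eg(Z),\quad v_g(z)=\big(\sqrt{g(z)}-\sqrt{\bar g}\big)^2,\quad V=\sum_gv_g,\quad\omega(z)=\frac{\max\pi}{\pi(z)}.$$
We claim that
$$\mathbb E\big[V(Z)\,\omega(Z)^{1/4}\big]\le KC.\tag{16}$$

Let $m(p)$ be the mean of the vector $\big(\sqrt{f(Z)},\sqrt{1-f(Z)}\big)$ at density $p$. By (1), the total variance of this vector is at most $C$ for every $p$. Write $p=\sin^2\vartheta_p$. The Fisher information in $\vartheta$ is $4d$, so Cauchy–Schwarz gives $\|dm/d\vartheta\|\le2\sqrt{dC}$.

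For $p=z/d$, put $J(z)=d\,\mathrm{kl}(p\|q)$. Then $J(z)\ge-2d\ln\cos(\vartheta_p-\vartheta_q)\ge d(\vartheta_p-\vartheta_q)^2$. Since $\mathbb E_qV\le C$, the triangle inequality gives
$$\mathbb E_pV\le4C\big(1+\sqrt{J(z)}\big)^2.$$
On the tail starting at $z$ and pointing away from $dq$, $\pi$ is at most $e^{-J(z)}$ times the Binomial$(d,p)$ law. Considering both tails,
$$\mathbb E[V(Z);\,J(Z)\ge x]\le KCe^{-3x/4}.$$

The largest atom of a binomial with standard deviation $\sigma$ has order $1/(1+\sigma)$. The standard deviations at $p$ and $q$ differ by at most $\sqrt d\,|\vartheta_p-\vartheta_q|\le\sqrt J$. Thus $\omega\le K(1+\sqrt J)e^J\le Ke^{2J}$. Integrating the tail estimate proves (16).

**2) The full information density.** Let $\imath$ be the sum over tests of $\ln(g(Z)/\bar g)$, where $g$ corresponds to the observed outcome. Its mean is $\Sigma$. The ratio $x=g(Z)/\bar g$ satisfies $x\le(d+1)\omega(Z)$, and
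$$x\ln^2x\le K(\sqrt x-1)^2(1+\ln_+^2x).$$
By (16), $\mathrm{Var}\,\imath\le KTC\ln^2(2d)=o(\Sigma^2)$. So $\imath\ge(1-o(1))\Sigma$ with high probability.

**3) Partial information densities.** Fix $A\subset\mathcal D$ of size $d-\ell$, where $\ell\ge\delta d$. Let $\mathsf P$ denote conditional expectation given the inputs in $A$. Define $\imath_A$ like $\imath$, but using $x=\mathsf Pg/\bar g$.

Minkowski's inequality gives $\sqrt{\mathsf Pg}\le\sqrt{\bar g}+\sqrt{\mathsf Pv_g}$. Hence $\mathsf Pg\le4\mathsf Pv_g$ when $x\ge4$. Also, $\mathbb Ev_g\le2\bar g$. By (5), the conditional law of $Z$ has density at most $\omega/\delta$ with respect to $\pi$, and this density averages to $1$ over the conditioning. Hölder's inequality gives
$$\bar g\,\mathbb E[x^{5/4};x\ge4]\le K\frac{\mathbb E(\mathsf Pv_g)^{5/4}}{(\mathbb Ev_g)^{1/4}}\le K\,\mathbb E\big[v_g(\omega/\delta)^{1/4}\big].$$

For $0<\rho\le1/8$,
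$$x^{1+\rho}\le x+\rho x\ln x+K\rho^2\big(\Psi_1(x)+x^{5/4}\mathbf 1_{x\ge4}\big).$$
The information carried by the inputs in $A$ is $I_d-I_\ell\le(1-\ell/d)I_d$. Using (16) and multiplying over tests,
$$\ln\mathbb Ee^{\rho\imath_A}\le\rho(1-\ell/d)\Sigma+K_\delta\rho^2TC .$$
Take $\rho=\sqrt{d/\Sigma}$. For fixed $\gamma>0$, the probability that $\imath_A>(1-\ell/d+\gamma)\Sigma$ is at most $e^{O(d)-\gamma\sqrt{d\Sigma}}=o(2^{-d})$.

**4) Conclusion.** With high probability, $\imath-\imath_A\ge(\ell/d-o(1))\Sigma$ for all these sets $A$. Condition on the outcomes and the columns of $\mathcal D$. By Markov's inequality, a competitor with intersection $A$ exists with probability at most $\binom n\ell e^{\imath_A-\imath}$. Summing over $A$ gives at most
$$\exp\Big(O(d)-\frac{\delta\eta}{1+\eta}\Sigma+o(\Sigma)\Big)\to0.\qquad∎$$

## Appendix B: Proof of Lemma 3

We interpolate along the Poisson semigroup, a method also used for Wu's inequality; see [15]. Put $\epsilon=1-s$ and $c=\epsilon/3\le1/6$. Write
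$$\mathrm{Br}_s(v,r)=\int_r^v(v-u)u^{s-2}\,du$$
for the Bregman divergence of $\Psi_s$, and let $\mathrm{Br}=\min\{\mathrm{Br}_1,\mathrm{Br}_s\}$.

**1) A scalar inequality.** We prove that, for all $r,v>0$,
$$\Psi_1(r)\le(1-c)\Psi_s(r)+cr\Psi_s(v)+\sqrt{\tfrac\epsilon2\,r\,\Psi_s(r)\,\mathrm{Br}(v,r)}.\tag{17}$$

Write $\Psi_s(r)=\frac12(r-1)^2\mathbb EW^{s-2}$, where $W=1+(r-1)\xi$ and $\xi$ has density $2(1-\xi)$ on $[0,1]$. Chebyshev's association inequality and concavity give
$$\mathbb EW^{-1}\le\mathbb EW^{s-2}\,\mathbb EW^\epsilon\le(1+c(r-1))\,\mathbb EW^{s-2}.$$
That is,
$$\Psi_1(r)\le(1-c+cr)\Psi_s(r).\tag{18}$$
By monotonicity of the terms involving $v$, it suffices to prove (17) for $v$ between $1$ and $r$.

*Case $r\le v\le1$.* Here $|\Psi_s'(r)|\le2(r^{-1/2}-1)$, so
$$cr\big(\Psi_s(r)-\Psi_s(v)\big)\le\tfrac{2\epsilon}3\sqrt r(1-\sqrt r)(v-r).$$
Also, $\mathrm{Br}\ge(v-r)^2/2$ and $\Psi_s(r)\ge(1-\sqrt r)^2$. The square root in (17) is therefore at least $\frac{\sqrt\epsilon}2\sqrt r(1-\sqrt r)(v-r)$. Since $2\epsilon/3\le\sqrt\epsilon/2$, (17) follows from (18).

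*Case $1\le v\le r$, with $r>1$.* Here
$$\mathrm{Br}\ge\mathrm{Br}_{1/2}=2r^{-1/2}(\sqrt r-\sqrt v)^2.$$
For $u\ge1$, we have $u\Psi_s'(u)^2\le\Psi_s(u)/\epsilon$. Indeed, both sides vanish at $1$, and
$$\Psi_s'+2u\Psi_s''=\frac{1-u^{-\epsilon}}\epsilon+2u^{-\epsilon}\le\frac1\epsilon.$$
Consequently, $\sqrt r-\sqrt v\ge\sqrt\epsilon\big(\sqrt{\Psi_s(r)}-\sqrt{\Psi_s(v)}\big)$. Setting $w=r^{1/4}$ and $\zeta^2=\Psi_s(v)/\Psi_s(r)$, it suffices to prove
$$\frac{\Psi_1(r)}{\Psi_s(r)}\le1-c+c\min_{0\le\zeta\le1}\big[r\zeta^2+3w(1-\zeta)\big].\tag{19}$$
If $w^3\le3/2$, the minimum is $r$, and (19) is (18). Otherwise, the minimum is $3w-9/(4w^2)$.

The integrand in (3) is log-concave. A random variable with a log-concave density on $[0,\infty)$ has second moment at most twice its squared mean. Differentiating twice therefore shows that $1/\Psi_{1-\epsilon}(r)$ is convex in $\epsilon$. The right side of (19) is affine in $\epsilon$, with equality at $\epsilon=0$. So we need only check $\epsilon=1/2$, where (19) reads
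$$\Theta(w):=(1-w^{-2})^2\big(3w+5-\tfrac94w^{-2}\big)+3(1-w^{-4})-12\ln w\ge0 .$$

This holds at $w^3=3/2$ by (18). For larger $w$, put $x=1/w<7/8$. Then
$$\Theta'(w)=(1-x^2)\big[3(1-x)(1-3x)+\tfrac12x^3(25-27x^2)\big].$$
The bracket is positive for $x\le1/3$. On $[1/3,7/8]$, concavity and the endpoint values give $(25-27x^2)/2\ge16(1-x)$. The bracket is then at least
$$(1-x)(3-9x+16x^3)\ge(1-x)\big(3-\tfrac32\sqrt3\big)>0 .$$
This proves (17).

**2) Interpolation.** By adding a constant and letting it tend to zero, we may assume $\inf g>0$. For $0\le t\le\lambda$, put
$$G_t(z)=\mathbb Eg(z+N_{\lambda-t}),\qquad r=\frac{G_t(z+1)}{G_t(z)},\qquad v=\frac{G_t(z+2)}{G_t(z+1)}.$$
With everything evaluated at $z=N_t$, define
$$A_s(t)=\mathbb E[G_t\Psi_s(r)],\qquad A_s^+(t)=\mathbb E[G_t\,r\Psi_s(v)].$$
We have $\partial_tG_t=-G_t(r-1)$ and $\partial_tr=-r(v-r)$. Direct differentiation gives
$$\frac d{dt}\mathbb E[G_t\ln G_t]=A_1(t),\qquad A_s'(t)=\mathbb E[G_t\,r\,\mathrm{Br}_s(v,r)].$$
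The second identity, applied to the shift of $g$, also gives $(A_s^+)'\ge0$.

Let $\gamma=0.9c$ and
$$\Phi(t)=t\Big(1-\frac t\lambda\Big)A_1(t)+\frac{t^2}\lambda\Big[\Big(1-c+\frac\gamma\lambda\Big)A_s(t)+cA_s^+(t)\Big].$$
Then $\Phi'(t)-A_1(t)$ is at least
$$\frac{2t}\lambda\,\mathbb E\Big[G_t\Big(-\Psi_1(r)+\Big(1-c+\frac\gamma\lambda\Big)\Psi_s(r)+cr\Psi_s(v)+\frac{(1-c)\lambda}2\,r\,\mathrm{Br}(v,r)\Big)\Big].$$
This is nonnegative by the arithmetic–geometric mean inequality and (17), since $2\gamma(1-c)\ge\epsilon/2$. Integrate over $t$, and use the identity $\lambda\mathbb Eh(N_\lambda+1)=\mathbb E[N_\lambda h(N_\lambda)]$. We obtain
$$\mathrm{Ent}_1g(N_\lambda)\le\mathbb E\Big[\big((1-c)\lambda+0.9c+cN_\lambda\big)D_s\big(g(N_\lambda+1)\|g(N_\lambda)\big)\Big].\tag{20}$$

**3) Shifting the intensity.** For $\lambda'=\lambda+b$,
$$\frac{\lambda'\Pr(N_{\lambda'}=z)}{\Pr(N_\lambda=z)}=\lambda e^{-b}(1+b/\lambda)^{z+1}.$$
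It remains to choose $0\le b\le4c/3$ so that this ratio dominates the weight in (20).

If $\lambda\ge1/3$, take $b=\lambda(e^{c/\lambda}-1)\le c+0.6c^2/\lambda\le1.3c$. By $e^x\ge1+x$, the ratio is at least
$$\lambda-\lambda b+c(z+1)\ge(1-c)\lambda+0.9c+cz .$$

If $\lambda<1/3$, take $b=4c/3\le2/9$. The ratio is at least $(\lambda+b)(1-b)(1+zb/\lambda)$. Its slope in $z$ is at least $b(1+3b)(1-b)\ge c$. Its intercept is at least $(1-c)\lambda+25c/27$. ∎

## Appendix C: Proof of Lemma 4

**1) One coordinate.** Fix $j\ge0$, and put $\mu=(j+1)q$. Let
$$a=\mathbb Eg(B_j),\quad b=\mathbb Eg(B_j+1),\quad M=\max\{a,b\},\quad\xi_j(k)=\frac{\langle k-\mu\rangle+1}\mu .$$
Let $G$ equal $b$ with probability $q$, and $a$ otherwise. We claim that
$$\mathrm{Ent}_1G\le\mathbb E\Big[\Big(1+K\eta+K_\eta\sqrt{\xi_j(B_j)}\Big)\mathcal E_sg(B_j)\Big].\tag{21}$$

Suppose first that $\langle b-a\rangle\le12\eta M$. Under either definition of $\langle\cdot\rangle$, we have $(\mathbb EG^s)^{1/s}\ge(1-\eta)^2(1-12\eta)M$. By (2), $\mathrm{Ent}_1G\le(1+K\eta)\mathrm{Ent}_sG$. Convexity now gives (21).

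Suppose instead that $\langle b-a\rangle>12\eta M$. Put $\Delta(k)=\big(\sqrt{g(k+1)}-\sqrt{g(k)}\big)^2$ and $W=\mathbb E\big[\sqrt{\xi_j(B_j)}\,\Delta(B_j)\big]$. By (1), $\mathcal E_sg\ge q\Delta/2$. It therefore suffices to show $\mathrm{Ent}_1G\le K_\eta qW$.

If $\mu<\eta^{-2}$, set $\chi=0$. Otherwise, set
$$\chi(k)=\min\Big\{1,\Big(2-\frac{\langle k-\mu\rangle}{\eta\mu}\Big)_+\Big\}.$$
In both cases, $1-\chi\le\sqrt{\xi_j}/\eta$. Comparing the two binomial laws gives
$$\mathbb E\big[\chi(B_j)\big(g(B_j+1)-g(B_j)\big)\big]=\mathbb E\big[g(B_{j+1})\psi(B_{j+1})\big],$$
where
$$\psi(k)=\frac{k-\mu}\mu\chi(k-1)+\frac{k-\mu}{j+1-\mu}\chi(k)+\chi(k-1)-\chi(k).$$
Since $j+1-\mu\ge\mu$, we have $\langle\psi\rangle\le6\eta$. Sublinearity of $\langle\cdot\rangle$ and Cauchy–Schwarz give
$$12\eta M<\langle b-a\rangle\le6\eta M+2\sqrt{MW/\eta}.$$
Hence $M\le K_\eta W$.

With $x=b/\mathbb EG$, we have $\mathrm{Ent}_1G\le qb\ln x+qa$. This proves the claim if $x\le16$.

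If $x>16$, let $\mathcal F=\{B_j+1>x\mu/2\}$. Then
$$\mathbb E[g(B_j+1);\mathcal F^c]=\mathbb E\Big[\frac{B_{j+1}}\mu g(B_{j+1});\,B_{j+1}\le\frac{x\mu}2\Big]\le\frac b2,$$
while $a\le2\mathbb EG\le b/8$. Minkowski's inequality gives $\mathbb E[\Delta(B_j);\mathcal F]\ge b/8$. On $\mathcal F$, we have $\xi_j\ge x/4$, so $\ln x\le2\sqrt{\xi_j}$. Hence $b\ln x\le16W$, and (21) follows.

**2) Summing over coordinates.** Expand $\mathrm{Ent}_1g(B_{N+1})$ by the chain rule. For $j=0,\dots,N$, apply (21) conditionally on the first $N-j$ inputs.

Write $y=B_N/(Nq)-1$. Given $B_N$, the partial sum $B_j$ is hypergeometric, with mean $jq(1+y)$ and variance at most its mean. Therefore
$$\mathbb E[\xi_j(B_j)\mid B_N]\le\langle y\rangle+\sqrt{(1+\langle y\rangle)/\mu}+2/\mu .$$
By Jensen's inequality, the average over $j$ of $\mathbb E\big[\sqrt{\xi_j(B_j)}\mid B_N\big]$ is at most $K\big(\sqrt{\langle y\rangle}+(Nq)^{-1/4}\big)$. After multiplication by $K_\eta$, this is at most $\eta e^{\kappa\langle y\rangle}+\eta$, provided $\kappa$ and $\lambda_0$ are large. ∎

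## Appendix D: Proof of Corollary 1

In part a), $f$ is noisy and gradual. Taylor expansion, uniform continuity of $F'$, and $\mathbb E(Z/d-q)^4=O(d^{-2})$ give, uniformly in $q$,
$$I_1(q)=\frac{J_F(q)+o(1)}{2d^2},\qquad I_d(q)=\frac{J_F(q)+o(1)}{2d}.$$
Thus $C\sim\max_qJ_F(q)/(2d)$. The constraint $\ell=1$ gives $T_f\ge(1-o(1))d\Lambda_1/C$, and $T_f\le d\Lambda_1/C$ always holds. Apply Theorem 3a).

In part b), $f$ is steep with $U=L+1$. We have $C\le\mathrm{kl}(\alpha\|1/2)$. At $q=L/d$, the outcome is asymptotically unbiased, so this bound is attained in the limit. Apply Theorem 3b). ∎

## References

[1] R. Dorfman, "The detection of defective members of large populations," *Ann. Math. Statist.*, 1943.

[2] X. Cheng, S. Jaggi and Q. Zhou, "Generalized group testing," arXiv:2102.10256.

[3] M. B. Malyutov, "The separating property of random matrices," *Math. Notes*, 1978.

[4] M. Aldridge, O. Johnson and J. Scarlett, "Group testing: An information theory perspective," arXiv:1902.06002.

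[5] G. Atia and V. Saligrama, "Boolean compressed sensing and noisy group testing," *IEEE Trans. Inf. Theory*, 2012.

[6] J. Scarlett and V. Cevher, "Limits on support recovery with probabilistic models: An information-theoretic framework," arXiv:1501.07440.

[7] J. Scarlett and V. Cevher, "Converse bounds for noisy group testing with arbitrary measurement matrices," arXiv:1602.00875.

[8] A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth and P. Loick, "Optimal group testing," arXiv:1911.02287.

[9] J. Chen and J. Scarlett, "Exact thresholds for noisy non-adaptive group testing," arXiv:2401.04884.

[10] A. Coja-Oghlan et al., "Noisy group testing via spatial coupling," arXiv:2402.02895.

[11] R. van der Hofstad, N. Müller and C. Riddlesden, "An information-theoretic analysis of threshold group testing," arXiv:2606.11353.

[12] A. Coja-Oghlan et al., "Algorithms for threshold group testing," arXiv:2606.27127.

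[13] T.-K. Tran, D. McMorrow and J. Scarlett, "Group testing with selectable thresholds," arXiv:2607.14448.

[14] L. Wu, "A new modified logarithmic Sobolev inequality for Poisson point processes and several applications," *Probab. Theory Related Fields*, 2000.

[15] S. Aryan, P. López-Rivera and Y. Shenfeld, "Improvement of Wu's logarithmic Sobolev inequality via the Poisson-Föllmer process," arXiv:2410.06117.

[16] K. Ball, "Markov chains, Riesz transforms and Lipschitz maps," *Geom. Funct. Anal.*, 1992.

[17] M. Talagrand, "Concentration of measure and isoperimetric inequalities in product spaces," *Publ. Math. IHÉS*, 1995.

[18] R. Latała and K. Oleszkiewicz, "Between Sobolev and Poincaré," *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. 1745, 2000.

[19] F. Kittaneh and Y. Manasrah, "Improved Young and Heinz inequalities for matrices," *J. Math. Anal. Appl.*, 2010; and "Reverse Young and Heinz inequalities for matrices," *Linear Multilinear Algebra*, 2011.
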